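# Optimal grid factors of general point processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Timár proved that every isometry-invariant point process on $\mathbb R^d$ with no symmetries has a factor graph isomorphic to $\mathbb Z^n$, for all $d$ and $n$. We determine how short its edges can be. A tail $O(r^{-d/n})$ is always attainable, and for $n>d$ no process admits a tail $o(r^{-d/n})$. For $n<d$ the moment of order $d/n$ can be made finite, which is best possible, and the Poisson process admits the optimal tail $\exp(-cr^d)$. For $n=d\ge2$ every sublinear moment can be made finite. A finite mean is then attainable by a translation-equivariant factor, but never by an isometry-equivariant one if the process is ergodic under translations.

## 1. Introduction

A point process $M$ on $\mathbb R^d$ is a random locally finite set of points. We write $[M]$ for this set and $M(A)$ for the number of its points in $A$. Unless stated otherwise, $M$ is almost surely nonempty, has intensity 1, and has an isometry-invariant law. We also assume that it *allows an index function*: its points can be labelled by distinct real numbers in a measurable, isometry-invariant way. This is equivalent to $[M]$ having almost surely no nontrivial symmetry [HP].

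A *factor* of $M$ is an object that depends on $[M]$ measurably and equivariantly under isometries. A *$\mathbb Z^n$ factor* is a factor graph on $[M]$ isomorphic to $\mathbb Z^n$. Holroyd and Peres [HP] asked for which $d$ and $n$ the Poisson process has one. Timár [T1] showed that every process as above has one, for all $d$ and $n$. Mellick [Me] extended this to free ergodic processes on unimodular amenable groups, and to Cayley graphs of all infinite finitely generated amenable groups.

These theorems give no bound on the lengths of the edges. Let $L(p)$ be the length of the longest edge at $p\in[M]$. Let $\mathbf P^*$ and $\mathbf E^*$ refer to the Palm version of $M$, and put $L=L(0)$. The positive constants $c,C$ depend only on $d$ and $n$ unless we say otherwise.

**Theorem 1.1.** *Let $M$ be a point process on $\mathbb R^d$ that allows an index function.*

1. *For every $n$ there is a $\mathbb Z^n$ factor with $\mathbf P^*(L>r)\le Cr^{-d/n}$ for all $r>0$.*
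2. *If $n<d$ or $n=d=1$, there is a $\mathbb Z^n$ factor with $\mathbf E^*L^{d/n}\le C$.*
3. *Let $n=d\ge2$. For every increasing $g\ge0$ with $g(r)=o(r)$ there is a $\mathbb Z^d$ factor with $\mathbf E^*g(L)<\infty$. If only equivariance under translations is required, there is one with $\mathbf E^*L\le C$.*

**Theorem 1.2.** *If $n<d$, the Poisson process on $\mathbb R^d$ has a $\mathbb Z^n$ factor with $\mathbf P^*(L>r)\le C\exp(-cr^d)$.*

Theorem 1.2 is optimal up to the constants, since $L$ is at least the distance to the nearest point. The next result shows that Theorem 1.1 is also optimal.

**Theorem 1.3.**

1. *If $n>d$, every $\mathbb Z^n$ factor of every $M$ satisfies $\limsup_{r\to\infty}r^{d/n}\,\mathbf P^*(L>r)>0$.*
2. *Let $n<d$, and let $g\ge0$ be increasing with $\limsup_{r\to\infty}g(r)/r^{d/n}=\infty$. There is an ergodic $M$ all of whose $\mathbb Z^n$ factors have $\mathbf E^*g(L)=\infty$.*
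3. *If $n=d\ge2$ and $M$ is ergodic under translations, every $\mathbb Z^d$ factor has $\mathbf E^*L=\infty$.*

For example, the Poisson process in $\mathbb R^3$ has a $\mathbb Z^2$ factor with tail $\exp(-cr^3)$, while all its $\mathbb Z^3$ factors have infinite mean edge length.

The closest quantitative results concern orbit equivalence. Delabie, Koivisto, Le Maître and Tessera [DKLT] built orbit equivalences between a $\mathbb Z^n$-odometer and a $\mathbb Z^d$-odometer with all moments of order below $d/n$. Correia [Co] excluded the critical moment for $n>d$, and Jiao [J] found the iterated-logarithmic thresholds. Part 1 of Theorem 1.3 is the point process form of these obstructions, and its proof is essentially the one in [J]. The constructions in those papers use specially chosen actions. Here the process is prescribed, may have large holes and clusters, and supplies no coordinate axes.

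Section 2 collects tools, and Section 3 proves the general tail bound. Section 4 contains the main construction: for $n<d$, a volume-preserving $(n/d)$-Hölder map from $\mathbb R^n$ onto $\mathbb R^d$ that is a factor. Surjections between cubes with this exponent were recently obtained by Badger and Palmer [BP] and by Shchepin [Sh], following Stong's lattice bijections [St]. We need equivariance, and use a different method. Section 5 proves the moment bounds, Section 6 treats the Poisson process, and Section 7 proves Theorem 1.3.

## 2. Mass transport, nets and matchings

Let $U=[0,1)^d$. The Mass-Transport Principle (MTP) says that a random measure $m$ on $\mathbb R^d\times\mathbb R^d$, with law invariant under diagonal translations, satisfies $\mathbf E\,m(U\times\mathbb R^d)=\mathbf E\,m(\mathbb R^d\times U)$. It follows by splitting $\mathbb R^d$ into integer translates of $U$.

The *density* of a stationary random measure $\nu$ is $\lim_R\nu(B(0,R))/\mathrm{Vol}\,B(0,R)$. By the ergodic theorem it is the conditional intensity given the translation-invariant events. A map $H:\mathbb R^n\to\mathbb R^d$ is *volume-preserving* if $H_*\mathrm{Vol}=\mathrm{Vol}$.

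We will also meet auxiliary processes that are merely stationary and whose points carry distinct indices as marks. This section applies to them too, with translations in place of isometries.

**Lemma 2.1.** *Let $\pi:\mathbb R^n\to\mathbb R^d$ be a factor, determined up to translations of $\mathbb R^n$, such that $\pi_*\mathrm{Vol}$ has density 1. Weight the law of $M$ by $\mathrm{Vol}(\pi^{-1}U)$, and put the origin of $\mathbb R^n$ at a uniform point of $\pi^{-1}U$. Under the resulting law $\mathbf Q$, factor functions and factor measures on $\mathbb R^n$ are stationary. A factor measure $\nu$ on $\mathbb R^n$ has almost surely the same density as $\pi_*\nu$.*

*Proof.* The weighting does not change the probability of an invariant event. Given a factor function $f\ge0$ on $\mathbb R^n$ and a vector $v$, let $\pi(x)$ send mass $f(x+v)\,dx$ to $\pi(x+v)$. The MTP gives $\mathbf E_{\mathbf Q}f(v)=\mathbf E_{\mathbf Q}f(0)$. As $f$ is arbitrary, this is stationarity.

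Next let $\pi(x)$ send mass $dx\,\nu(dy)$ to $\pi(y)$ whenever $y-x\in[0,1)^n$. This gives $\mathbf E_{\mathbf Q}\nu([0,1)^n)=\mathbf E\,\pi_*\nu(U)$, and the same identity on every invariant event. ∎

An *$r$-net* is a factor set $S\subset\mathbb R^d$ whose points are at least $r$ apart, such that every point of $\mathbb R^d$ is within distance $r$ of $S$. Its points are required to carry distinct indices and *frames* (orthonormal bases), chosen equivariantly. Ties will always be broken by indices.

**Lemma 2.2.** *For every $r>0$ there is an $r$-net. It has a factor colouring with $C$ colours in which points of the same colour are more than $5r$ apart. If $S_j$ are $r_j$-nets, $r_j\to\infty$ and $\varepsilon>0$, then almost surely every bounded set lies in a ball $B(s,\varepsilon r_j)$, $s\in S_j$, for infinitely many $j$.*

*Proof.* Give each $p\in[M]$ a frame by applying Gram–Schmidt to the vectors leading to the other points, in order of length. Enumerate the pairs $(q,I)$ with $q\in\mathbb Q^d$ and $I$ a rational interval. At step $(q,I)$, each $p$ with index in $I$ proposes the point with coordinates $q$ in its frame. Accept a proposal if it is at distance at least $r$ from all other current proposals and from all points accepted earlier.

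By local finiteness, each possible proposal has no competitor when $I$ is small enough. So it is accepted, or lies within $r$ of an accepted point. The possible proposals are dense, so we get a net. A net point inherits the frame of its proposer, and its index encodes the step and the proposer's index. The same enumeration gives a greedy colouring.

The set $\bigcup_{s\in S_j}B(s,\varepsilon r_j/2)$ has density at least $c(\varepsilon)>0$. Hence the invariant event $\{\liminf_j\mathrm{dist}(0,S_j)/r_j\le\varepsilon/2\}$ has conditional probability at least $c(\varepsilon)$ given the invariant events. It therefore has probability 1. ∎

We next define nested partitions, in the manner of Christ's dyadic cubes. Take $10^j$-nets $S_j$, $j\ge0$. Map each point of $[M]$ to the nearest point of $S_0$, and each point of $S_j$ to the nearest point of $S_{j+1}$. The points of $[M]$ with a common image $s\in S_j$ form a *$j$-block*. This block lies in $B(s,2\cdot10^j)$ and contains $[M]\cap B(s,10^j/3)$. By Lemma 2.2, any two points share a $j$-block for all large $j$.

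The last lemma of this section rests on a theorem of Bowen, Kun and Sabok [BKS, Theorem 1.1]: *a hyperfinite one-ended bipartite graphing with an everywhere positive measurable perfect fractional matching has a measurable perfect matching.* The degrees need not be bounded. Timár [T2] applied this theorem in a similar way to matchings of Poisson processes.

**Lemma 2.3.** *Let $n\ge2$ and let $M$ have density 1. Let $H:\mathbb R^n\to\mathbb R^d$ be a volume-preserving factor, determined up to integer translations, under which images and preimages of bounded sets are bounded. Let $(K_p)_{p\in[M]}$ be a locally finite factor family of bounded sets with*
$$\mathrm{Vol}\Big(\bigcup_{p\in A}K_p\Big)\ge|A|\quad\text{for all finite }A\subset[M].\tag{1}$$
*Then there is a factor bijection $f:\mathbb Z^n\to[M]$ such that $K_{f(v)}$ meets $H(v+[-1,2]^n)$ for every $v$.*

*Proof.* Call the elements of $\mathbb Z^n$ sites, and place the site $v$ at $H(v)$. The sites have density 1 by Lemma 2.1. Join $p$ to $v$ if $K_p$ meets $H(v+[0,1)^n)$. This bipartite graph is locally finite, and (1) gives Hall's condition for finite sets of points.

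Attach each site to the nearest point of $[M]$. By the MTP, each point gets finitely many sites. The blocks thus extend to nested partitions of all vertices into finite classes, and every edge eventually lies within a class. So the graph is hyperfinite.

In each class of the $j$th partition, Hall's theorem matches all points whose neighbours all lie in that class. Take a weak-* limit point of these matchings in $L^\infty$ of the edge space. It is a factor fractional matching $\tau$ with total weight 1 at each point and at most 1 at each site. By the MTP the weight at each site is 1.

Let $\tau'(p,v)$ be the average of $\tau(p,\cdot)$ over $v$ and its $2n$ lattice neighbours. This is again a perfect fractional matching. Its support is locally finite and hyperfinite, and adjacent sites have a common neighbour in it. Since $\mathbb Z^n$ has one end, so does the support. Apply the theorem of [BKS] to the support of $\tau'$. ∎

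## 3. A clumping with small clumps

A *connected clumping* is a sequence of coarser and coarser factor partitions $\mathcal P_k$ of $[M]$ into *clumps*, such that any two points eventually share a clump. Timár [T1] obtained his grid from a connected clumping with clumps of size $2^k$. We construct one whose diameters are controlled.

**Proposition 3.1.** *There is a connected clumping in which the clumps of $\mathcal P_k$ have $2^k$ points and*
$$\mathbf P^*(\text{the }\mathcal P_k\text{-clump of }0\text{ has diameter}>r)\le C2^kr^{-d}.$$

*Proof.* Fix triples of positive integers $(\gamma_k,a_k,b_k)$, to be chosen later. Let $j(k)$ be the least $j$ with $10^{jd}\ge2^k$. The clumps of $\mathcal P_0$ are singletons, and $\mathcal P_{k+1}$ is obtained by pairing the clumps of $\mathcal P_k$ as follows.

Order the clumps by their least index. First, in every $(j(k)+\gamma_k)$-block, pair the $a_k$th and $b_k$th of the clumps contained in it, if these exist and are distinct. Then, for $j=0,1,\ldots$, pair off the remaining clumps contained in each $j$-block, leaving at most one. At most one clump in the whole space is never paired, and the MTP rules out a single one.

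Any block contains at most three clumps of $\mathcal P_k$ whose partners it does not contain. So it has at most $3\sum_{i<k}2^i$ points whose $\mathcal P_k$-clump it does not contain. The $j$-blocks have intensity at most $C10^{-jd}$, and the MTP gives
$$\mathbf P^*(\text{the }\mathcal P_k\text{-clump of }0\text{ is not contained in a }j\text{-block})\le C2^k10^{-jd}.\tag{2}$$
This proves the diameter bound for every choice of the triples.

For connectedness, choose the triples independently of each other and of $M$, with a fixed law giving every triple positive probability. Fix a ball $W$ and $\varepsilon>0$. Let $E_k$ be the event that all $\mathcal P_k$-clumps meeting $W$ lie in one $(j(k)+\gamma)$-block, and that this block contains at most $N$ clumps. Choose $\gamma$ using (2), and then $N$ using Markov's inequality, so that $\mathbf P(E_k)\ge1-\varepsilon$ for all large $k$. Then $E_k$ occurs infinitely often with probability at least $1-\varepsilon$.

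The event $E_k$ is determined by $M$ and the earlier triples. On it, two given points of $W$ share a $\mathcal P_{k+1}$-clump with conditional probability at least $c(\gamma,N)>0$. By the conditional Borel–Cantelli lemma, they eventually share a clump if $E_k$ occurs infinitely often. Thus the clumping is almost surely connected. By Fubini's theorem, some deterministic sequence of triples has this property. ∎

*Proof of Theorem 1.1, part 1, for $n\ge2$.* We glue boxes as in [T1]. Identify each clump with a box in $\mathbb Z^n$, up to translation. When two clumps of $\mathcal P_k$ are paired, put their boxes side by side in direction $k\bmod n$, in the order given by their indices.

The limit identifies $[M]$ with an increasing union of boxes. By the MTP, the probability that $0$ lies on the boundary of its $k$th box is $O(2^{-k/n})$. So every vertex has degree $2n$, and the union is $\mathbb Z^n$.

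Each pairing at step $k$ creates at most $C2^{k(1-1/n)}$ edges, none longer than the diameter of the new clump. Hence
$$\mathbf P^*(L>r)\le C\sum_{k\ge0}2^{-k/n}\min(1,2^kr^{-d})\le Cr^{-d/n}.\qquad∎$$

The case $n=1$ will follow from part 2 by Markov's inequality.

## 4. A space-filling factor

Throughout this section $n<d$ and $\alpha=n/d$.

**Proposition 4.1.** *There is a factor $F:\mathbb R^n\to\mathbb R^d$, determined up to integer translations of $\mathbb R^n$, that is proper, onto and volume-preserving, and satisfies $|F(x)-F(x')|\le C|x-x'|^\alpha$ for all $x,x'$.*

We build $F$ by successive corrections, going from large scales to small ones. There is no largest scale to start from. We therefore insert *resets*, which make the outcome in certain balls independent of all earlier steps. This is the idea of coupling from the past [PW].

Let $\Theta(u)=u/\sqrt{1+|u|^2}$, and let $Z$ be a standard Gaussian vector in $\mathbb R^d$. The density $\psi$ of $\Theta(Z)$ is smooth, radial, and positive exactly on the open unit ball. Put $\psi_t(z)=t^{-d}\psi(z/t)$. Define the vector field
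$$J_t(y,y')(z)=\int_y^{y'}\psi_t(z-\zeta)\,d\zeta,$$
where the vector line integral is taken along the segment. Then
$$\operatorname{div}J_t(y,y')=\psi_t(\cdot-y)-\psi_t(\cdot-y'),\tag{3}$$
and this remains true if another path replaces the segment.

For $k\in\mathbb Z$ put $t_k=2^{k\alpha}$. A *$k$-state* is a Lipschitz map $F:\mathbb R^n\to\mathbb R^d$ together with a smooth vector field $V$ on $\mathbb R^d$ such that
$$\int\psi_{t_k}(z-F(x))\,dx=1+\operatorname{div}V(z),\qquad\|\nabla^iV\|_\infty\le\delta\,t_k^{1-i}\quad(i=0,1,2).$$
Here $\delta$ is a small constant, fixed below. The *slope* of the state is $2^{k(1-\alpha)}\operatorname{Lip}F$. Dilating $\mathbb R^n$ by $2$ and $\mathbb R^d$ by $2^\alpha$ turns $k$-states into $(k+1)$-states of the same slope. So it suffices to prove the two lemmas below for $k=0$.

For a $0$-state and small $\delta$, the function $1+\operatorname{div}V$ lies between $1/2$ and $3/2$. Hence the image of $F$ meets every unit ball, and
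$$\mathrm{Vol}\,F^{-1}(B(z,r))\le C(1+r)^d.\tag{4}$$
Being Lipschitz, $F$ is therefore proper.

Following Moser [Mo], let $h$ be the flow of the field $V/(1+(1-\sigma)\operatorname{div}V)$ from time $\sigma=0$ to time $1$. By the continuity equation, $h$ carries $(1+\operatorname{div}V)\,dz$ to $dz$. For small $\delta$ it moves points by at most 1, and $\operatorname{Lip}h\le e^{C\delta}$. The law $\kappa_x$ of $h(F(x)+\Theta(Z))$ is thus absolutely continuous, is carried by $B(F(x),2)$, and satisfies
$$\int\kappa_x\,dx=\mathrm{Vol}.\tag{5}$$
Since $\alpha<1$, we can fix $\delta$ so that also $\theta_0:=2^{\alpha-1}e^{C\delta}<1$.

Two $k$-states $(F,V)$ and $(\tilde F,\tilde V)$ *agree* on an open set $W\subset\mathbb R^d$, with *shift* $v\in2^k\mathbb Z^n$, if
$$V=\tilde V\text{ on }W,\qquad\tilde F^{-1}(W)=F^{-1}(W)+v,\qquad\tilde F(\cdot+v)=F\text{ on }F^{-1}(W).$$
A *rule* produces a new state from a state and $[M]$, measurably and equivariantly under isometries of $\mathbb R^d$. It has *range* $b$ if, for fixed $[M]$, inputs that agree on $W$ give outputs that agree on $\{z:\mathrm{dist}(z,W^c)>b\}$ with the same shift.

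Our rules make choices of the following kind. At a net point $s$, a finite family of vectors or points, labelled by elements of $\mathbb R^n$, must be chosen from a set with nonempty interior. We order the labels lexicographically and take the first admissible family with rational coordinates in the frame at $s$. Such a choice is equivariant and is not affected by shifts.

**Lemma 4.2 (refinement).** *There are constants $\theta<1$ and $C_1$, and a rule of range $C_1t_k$, that turns any $k$-state of slope $a$ into a $(k-1)$-state of slope at most $\theta a+C_1$. The rule moves $F$ by at most $2t_k$.*

*Proof.* Let $k=0$ and $\tau=t_{-1}$. We will choose constants $K$, $w\ge1$ and $\ell$, in this order and independently of $a$, with $1/\ell$ an integer.

Take a $w$-net $S$. Normalizing the functions $(2-|z-s|/w)_+$ gives $(C/w)$-Lipschitz functions $\omega_s$, $s\in S$, that vanish off $B(s,2w)$ and satisfy $\sum_s\omega_s^2=1$. Similarly, take $(C/\ell)$-Lipschitz functions $\chi_i$, $i\in\ell\mathbb Z^n$, that are translates of one function, vanish off $i+[-\ell,\ell]^n$, and satisfy $\sum_i\chi_i^2=1$. For vectors $\xi_{s,i}\in\mathbb R^d$ define
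$$F_\xi(x)=h\Big(F(x)+\Theta\Big(\sum_{s,i}\omega_s(F(x))\,\chi_i(x)\,\xi_{s,i}\Big)\Big).$$
At most $C$ terms are nonzero near any $x$.

If the $\xi_{s,i}$ are independent standard Gaussians, then $F_\xi(x)$ has law $\kappa_x$. Write $\mathbf E$ for this expectation, and put
$$\Gamma_x(\xi)=J_\tau(F_\xi(x),F(x)),\qquad V_\xi=\int(\Gamma_x(\xi)-\mathbf E\Gamma_x)\,dx.$$
By (3) and (5), $\int\psi_\tau(\cdot-F_\xi(x))\,dx=1+\operatorname{div}V_\xi$. The field $\Gamma_x$ vanishes off $B(F(x),3)$, and its derivatives of any fixed order are bounded by a constant. It remains to choose $\xi$ so that the slope is as claimed and $\|V_\xi\|_{C^2}\le\delta\tau$.

Let $\mathbf E'$ be the expectation when each $\xi_{s,i}$ is conditioned to have length less than $K$. Since $\Gamma_x$ involves at most $C$ of the vectors, (4) gives
$$\Big\|\int(\mathbf E'\Gamma_x-\mathbf E\Gamma_x)\,dx\Big\|_{C^2}\le C\,\mathbf P(|Z|\ge K),$$
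with $C$ independent of $w,\ell,a$. Fix $K$ so that this is at most $\delta\tau/2$.

If all $|\xi_{s,i}|<K$, then $F_\xi$ has slope at most $\theta_0\big(a+CK(a/w+1/\ell)\big)$ at level $-1$. Fix $w$ so that $\theta:=\theta_0(1+CK/w)<1$.

Colour $S$ as in Lemma 2.2, and choose the vectors one colour at a time. Let $\mathbf E'_m$ be the expectation with the vectors of the first $m$ colours held fixed. For $s$ of colour $m$ put
$$Y_s=\int_{\omega_s(F(x))\ne0}(\mathbf E'_m\Gamma_x-\mathbf E'_{m-1}\Gamma_x)\,dx.$$
Functions $\omega_s$ of the same colour have disjoint supports. So, given the earlier colours, $Y_s$ depends only on finitely many vectors $\xi_{s,i}$ with this $s$.

When these vectors are random, the integrands have mean zero, and those at $x$ and $x'$ are independent if $|x-x'|_\infty>2\ell$. By (4), the expected squared norm of $Y_s$ in the Sobolev space $H^{d+3}$ is at most $Cw^d\ell^n$. By the Sobolev embedding we can choose the vectors, of length less than $K$, so that
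$$\|Y_s\|_{C^2}<C(w^d\ell^n)^{1/2}.$$

After all colours are treated, $\int(\Gamma_x(\xi)-\mathbf E'\Gamma_x)\,dx=\sum_sY_s$. The supports of the $Y_s$ have bounded overlap. For small $\ell$, the sum therefore has $C^2$ norm at most $\delta\tau/2$.

The choice at $s$ uses only the state on $B(s,2w+3)$ and earlier choices within distance $4w$. There are at most $C$ colours, so the range is at most $Cw$, whatever the slope. ∎

Put $a_0=1+C_1/(1-\theta)$. Repeated refinement brings any slope below $a_0$. Let $r_0$ be the radius of a ball of volume 1 in $\mathbb R^d$.

**Lemma 4.3 (reset).** *There are constants $C_2,C_3$ and $C_3t_k$-nets $N_k$ with the following property. For each $m\ge1$ with $t_{-m}\le r_0/2$, there is a rule of range $C_2t_k$ that turns $k$-states of slope at most $a_0$ into $(k-m)$-states of slope at most some $a_1(m)$. The rule moves $F$ by at most $C_2t_k$. For every $s\in N_k$, any two outputs agree on $B(s,r_0t_k/2)$, with a shift in $2^k\mathbb Z^n$.*

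*Proof.* Let $k=0$ and $\tau=t_{-m}$. For a net point $s$, let $B_s$ be the open ball $B(s,r_0)$. Let $Q_s$ be the lexicographically first closed unit lattice cube that meets $F^{-1}(B(s,1))$. For some constant $b>r_0$, the map $F$ sends the 1-neighbourhood of $Q_s$ into $B(s,b-2)$. Take $C_3=10b$. We will make $Q_s$ fill $B_s$ in a standard way, and keep the rest of $\mathbb R^n$ out of $B_s$.

*Redistributing the mass.* For $x\in Q_s$, replace $\kappa_x$ by the uniform law on $B_s$. For $x$ outside all the $Q_s$, remove the mass that $\kappa_x$ gives to each $B_s$, and spread it proportionally to the restriction of $\int_{Q_s}\kappa_y\,dy$ to $B_s^c$. By (5),
$$\int_{Q_s^c}\kappa_x(B_s)\,dx=\int_{Q_s}\kappa_x(B_s^c)\,dx.$$
So the new laws are defined for almost every $x$ and still integrate to $\mathrm{Vol}$. They are absolutely continuous and are carried by the balls $B(F(x),C)$.

*Discretizing.* Divide $\mathbb R^n$ into lattice cells $D$ of side $\eta$, where $1/\eta$ is a large integer. Let $\kappa_D$ be the average of the new laws over $D$. Call $D$ *inner* if it lies in some $Q_s$, and *outer* otherwise. For outer $D$, the law $\kappa_D$ gives no mass to the balls $B_s$. Put
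$$\Gamma_D(y)=\int J_\tau(y,y')\,\kappa_D(dy').$$
For outer $D$ we use this only when $y$ is outside the balls, and we alter the paths. Each chord of a ball $B_s$ is replaced by a shortest arc on $\partial B_s$, averaging uniformly if there are several. Then $\Gamma_D(y)$ vanishes on every $B(s,r_0/2)$. As $\kappa_D$ is absolutely continuous, $\Gamma_D$ is continuous in $y$ outside the closed balls.

For both kinds of cell, (3) and antisymmetry give
$$\operatorname{div}\Gamma_D(y)=\psi_\tau(\cdot-y)-\psi_\tau*\kappa_D,\qquad\int\Gamma_D(y)\,\kappa_D(dy)=0.\tag{6}$$

Group the inner cells by their cube $Q_s$. Group the outer cells by the net point nearest to the image of their centre. By (4), a group has at most $C\eta^{-n}$ cells.

Sample independent points $q_D$ with laws $\kappa_D$. By (6), the sum of $\eta^n\Gamma_D(q_D)$ over a group has expected squared $H^{d+3}$ norm at most $C(\tau)\eta^n$. So in each group we can choose the $q_D$ such that
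$$\Big\|\sum_D\eta^n\Gamma_D(q_D)\Big\|_{C^2}<C(\tau)\eta^{n/2}.\tag{7}$$
We can also require that $q_D$ is within distance $C$ of $F(D)$, lies in $B_s$ if $D\subset Q_s$, and lies outside the closed balls if $D$ is outer. For inner groups the problem is always the same, up to the frame at $s$ and a translation of $Q_s$. We solve it once and for all.

*Defining the new map.* Let $e_s\in\partial B_s$ lie in the first direction of the frame at $s$. Put
$$F_1=F+\sum_s\big(1-\mathrm{dist}(\cdot,Q_s)\big)_+\,(e_s-F),$$
so that $F_1=e_s$ on $Q_s$. Let $\beta_D:D\to[0,1]$ be translates of one Lipschitz function that vanishes on $\partial D$ and equals 1 on all but a fraction $\eta$ of $D$. On $D$ put $F_2=F_1+\beta_D\,(q_D-F_1)$. Then $|F_2-F|\le C$ and $\operatorname{Lip}F_2\le C(\eta)$.

We clear the balls by the projection argument of Federer and Fleming. By (4), only $C$ unit lattice cubes have an $F_2$-image meeting $B_s$. The $\varepsilon$-neighbourhood of these images has volume at most $C(\eta)\varepsilon^{d-n}$. So we can choose $p_s\in B(s,r_0/2)$ at distance more than $c(\eta)$ from the image of $F_2$.

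Let $P$ be radial projection from $p_s$ to $\partial B_s$ in each $B_s$, and the identity elsewhere. Put $F'=F_2$ on the cubes $Q_s$, and $F'=P\circ F_2$ off them. Both definitions give $e_s$ on $\partial Q_s$. Thus $\operatorname{Lip}F'\le C(\eta)$, while $|F'-F|\le C$ with $C$ independent of $\eta$ and $m$.

Finally put
$$V'=\sum_D\int_D\Gamma_D(F'(x))\,dx.$$
By (6), $\int\psi_\tau(\cdot-F'(x))\,dx=1+\operatorname{div}V'$. We have $F'=q_D$ on all but a fraction $\eta$ of $D$, so (4) and (7) give $\|V'\|_{C^2}\le C(\tau)(\eta^{n/2}+\eta)$. For small $\eta$ this is at most $\delta\tau$, and $(F',V')$ is a $(-m)$-state.

Each choice used the input only within a distance independent of $m$. The preimage of $B_s$ lies in $Q_s$, where $F'$ does not depend on the input except through the position of $Q_s$. Only the cells of $Q_s$ contribute to $V'$ on $B(s,r_0/2)$. This proves the last assertion. ∎

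*Proof of Proposition 4.1.* First we check that states exist. A two-sided spiral is a Lipschitz bijection $\mathbb Z\to\mathbb Z^2$, and repeating it gives a Lipschitz bijection $\mathbb Z^n\to\mathbb Z^d$. Extend this to a Lipschitz map $F$, and put
$$V=\int_{\mathbb R^n}\int_{F(\lfloor x\rfloor)+U}J_t(F(x),y)\,dy\,dx.$$
The divergence identity holds by (3), and $\|\nabla^iV\|_\infty\le Ct^{-i}$ for $t\ge1$. With $t=t_k$ large this is a $k$-state. Refining and rescaling gives states of slope at most $a_0$ at every level.

Choose $m_1\ge1$ with $t_{-m_1}\le r_0/2$ and
$$(C_1+C_2)\sum_{k\le-m_1}t_k\le r_0/4.\tag{8}$$
Choose $m>m_1$ so that $m-m_1$ refinements take the slope $a_1(m_1)$ below $a_0$. A *round* consists of a reset with parameter $m_1$, followed by these refinements. It turns $jm$-states of slope at most $a_0$ into $(j-1)m$-states of slope at most $a_0$.

Start from any such $jm$-state and perform rounds forever. The maps converge uniformly to a proper map $G$, which we call a *limit from level $j$*. If $k\le jm$ is a multiple of $m$, then $G$ is within $Ct_k$ of the $k$-state $F_k$, whose Lipschitz constant is at most $a_0t_k2^{-k}$. Taking $2^k$ comparable to $|x-x'|$ gives
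$$|G(x)-G(x')|\le C|x-x'|^\alpha\qquad\text{for }|x-x'|\le2^{jm}.\tag{9}$$
For a smooth compactly supported $f$,
$$\int(f*\psi_{t_k})(F_k(x))\,dx=\int f-\int\nabla f\cdot V_k.$$
Letting $k\to-\infty$ shows that $G$ is volume-preserving.

By Lemma 4.3 and (8), any two limits from levels at least $j$ agree on each ball $B(s,r_0t_{jm}/4)$, $s\in N_{jm}$. For $j\ge0$ the shift is an integer vector. By Lemma 2.2, there is almost surely an increasing sequence of such balls $W_i$, of levels $j_i\to\infty$, that exhausts $\mathbb R^d$.

Take limits $G_i$ from the levels $j_i$, and translate them so that $G_{i+1}$ agrees with $G_i$ on $W_i$ with shift zero. Together they define a map $F$ on the increasing union of the bounded sets $G_i^{-1}(W_i)$. Fix $x_0$ in the first of these sets. By (9), for any $x$ the sequence $G_i(x)$ stays within bounded distance of $F(x_0)$. So the union is $\mathbb R^n$.

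The map $F$ is proper, volume-preserving and Hölder as claimed. Its image is closed and dense, so it is onto.

Any other choice of starting states or balls gives a map that agrees with $F$ on every $W_i$. The shift does not depend on $i$, because it is determined by the bounded set $F^{-1}(W_1)$. So $[M]$ determines $F$ up to an integer translation. As the rules are equivariant, $F$ is a factor. ∎

## 5. Grid factors with finite moments

We first treat a process and a grid of the same dimension. A convex potential will spread the points out to uniform density, and its Laplacian will bound the edge lengths.

For a convex function $u$ on $\mathbb R^n$, write $\partial u$ for its subdifferential and $\Delta u$ for its Laplacian, which is a nonnegative measure. We have
$$\operatorname{diam}\partial u(B(y,r))\le Cr^{1-n}\Delta u(B(y,4r)).\tag{10}$$
To see this, subtract an affine function so that $u\ge0=u(y)$. By convexity, slopes on $B(y,r)$ are at most $r^{-1}\sup_{B(y,2r)}u$. By subharmonicity, this is at most $C/r$ times the average of $u$ on $\partial B(y,3r)$. On that sphere the outward derivative is at least $u/(3r)$, and the divergence theorem gives (10).

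Huesmann and Sturm [HS] constructed equivariant convex potentials when the mean transport cost is finite. The next lemma needs no such assumption, because it determines the gradient only up to a constant.

**Lemma 5.1.** *Let $X$ be a stationary point process on $\mathbb R^n$ with density 1. There is a convex function $\varphi$, determined translation-equivariantly by $X$ up to an affine function, such that:*

- *$\varphi(Rx)/R^2\to|x|^2/2$ locally uniformly as $R\to\infty$;*
- *the sets $K_p=\partial\varphi(p)$, $p\in[X]$, have volume 1 and form a locally finite tiling of $\mathbb R^n$.*

*If $X$ is isometry-invariant, $\varphi$ can be taken isometry-equivariant.*

*Proof.* Let $\Lambda$ be an open cube of side $R$ containing $N\ge1$ points, and let $\Lambda'$ be a parallel closed cube of volume $N$. By Brenier's theorem [Br], there is a convex $u_\Lambda$ on $\Lambda'$, unique up to a constant, whose gradient carries Lebesgue measure to the counting measure on these points. Put
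$$\varphi_\Lambda(x)=\sup_{y\in\Lambda'}\big(x\cdot y-u_\Lambda(y)\big),$$
and put $\varphi_\Lambda=0$ if $N=0$. Then $\mathrm{Vol}\,\partial\varphi_\Lambda(p)\ge1$ at each of the $N$ points. Each partial derivative of $\varphi_\Lambda$ stays in an interval of length $N^{1/n}$, so $\Delta\varphi_\Lambda(\Lambda)\le nN^{1/n}R^{n-1}$.

Choose $\Lambda$ uniformly among the translates of a fixed cube that contain $0$. In the isometry-invariant case, also apply a uniform orthogonal map to it. Normalize so that $\varphi_\Lambda\ge0=\varphi_\Lambda(0)$. By stationarity and Jensen's inequality, $\mathbf E\,\Delta\varphi_\Lambda(B\cap\Lambda)\le n\,\mathrm{Vol}\,B$ for every ball $B$. By (10), these random functions are tight for locally uniform convergence.

Let $(X,\varphi')$ be a subsequential limit in law as $R\to\infty$. The pair consisting of $X$ and the Hessian measure $D^2\varphi'$ is stationary, and is isometry-invariant in the second case. The intensity of $\Delta\varphi'$ is at most $n$. By upper semicontinuity of subdifferentials, $\mathrm{Vol}\,\partial\varphi'(p)\ge1$ for all $p\in[X]$.

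Put $\varphi=\mathbf E[\varphi'\mid X]$, which is finite by (10). Its Hessian is $\mathbf E[D^2\varphi'\mid X]$, so $\varphi$ has a version that is a factor up to affine functions. The support function of a subdifferential is the directional derivative. Hence $\partial\varphi(p)$ is the conditional Minkowski average of the sets $\partial\varphi'(p)$. By the Brunn–Minkowski inequality it has volume at least 1.

Let the random matrix $A$ be the density of $D^2\varphi$, so that $\mathbf E\operatorname{tr}A\le n$. By the ergodic theorem and (10), the functions $\varphi(Rx)/R^2$ are almost surely precompact as $R\to\infty$. Every limit has Hessian $A$ and has minimum $0$ at the origin. So they converge to $x\cdot Ax/2$.

The Monge–Ampère measure $\mu(B)=\mathrm{Vol}\,\partial\varphi(B)$ is weakly continuous under locally uniform convergence. It therefore has density $\det A$. Since $\mu\ge X$, we get $\det A\ge1$. Together with $\mathbf E\operatorname{tr}A\le n$, the arithmetic–geometric mean inequality forces $A=I$.

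Now $\mu-X$ is a nonnegative stationary measure of density 0, so $\mu=X$. As $\varphi$ grows quadratically, $\partial\varphi$ is onto and proper. The $K_p$ thus form a locally finite tiling. ∎

We next need a lattice in the space containing this tiling. Part (a) below is a volume-preserving form of Katok's representation theorem [K]; see also Slutsky [Sl]. Write $W_v=v+[-2,3]^n$.

**Lemma 5.2.** *Let $n\ge2$, and consider a stationary indexed point process on $\mathbb R^n$. Let $R_1$ be large, let $R_{j+1}\ge R_j^2$, and let $S_j$ be $10R_j$-nets. There is a volume-preserving bijection $H:\mathbb R^n\to\mathbb R^n$, determined up to integer translations of its domain, such that $H$ and $H^{-1}$ map bounded sets to bounded sets. It can be chosen in either of the following ways.*

*(a) $H$ is translation-equivariant, and $\operatorname{diam}H(W_v)\le C$ for all $v\in\mathbb Z^n$.*

*(b) If the process is isometry-invariant, $H$ is isometry-equivariant, and $\operatorname{diam}H(W_v)\le C$ unless $v$ is exceptional. Each exceptional $v$ is assigned to some $j$ and $s\in S_j$ with $H(W_v)\subset B(s,2R_j)$. At most $CR_j^{n-1}$ sites are assigned to each $s\in S_j$.*

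*Proof.* In case (a), replace every frame by the standard basis. The *core* of a closed ball $B(s,R_j)$, $s\in S_j$, is the open ball $B(s,R_j-3\sqrt{R_j})$. The rest is its *collar*. Discard every ball that meets a collar of higher level. The kept balls are nested or disjoint.

The probability that the origin is within $2R_j$ of a collar of level above $j$ is at most $C\sum_{i>j}(R_j+\sqrt{R_i})/R_i$, which is summable in $j$. By Lemma 2.2 and Borel–Cantelli, every bounded set lies in $B(s,R_j/2)$ for infinitely many kept balls $B(s,R_j)$. In particular each kept ball has a *parent*, the smallest kept ball strictly containing it.

For a kept ball $B$, let $I_B$ be the isometry taking the origin and the standard basis to the centre and frame of $B$. Suppose that $B$ has centre $s$, radius $R$ and parent $B^+$. Choose $v\in\mathbb Z^n$ such that $a=s-I_{B^+}(v)$ has length at most $\sqrt n$, and use the frame to choose a unit vector $e\perp a$.

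Let $\zeta$ be a smooth radial cutoff, supported in $B$ and equal to 1 on $B(s,R-\sqrt R)$, with $|\nabla^i\zeta|\le CR^{-i/2}$ for $i=1,2$. Put $\phi(y)=\zeta(y)\,(y-s)\cdot e$. The field
$$(e\cdot\nabla\phi)\,a-(a\cdot\nabla\phi)\,e$$
is divergence-free and $C$-Lipschitz, and it equals $a$ on $B(s,R-\sqrt R)$.

Let $T_B$ be its time-one flow followed, on $B$ only, by the orthogonal map about $s$ that takes the frame of $B^+$ to that of $B$. Then $T_B$ preserves volume, is the identity off $B$, and satisfies
$$T_B(I_{B^+}(x+v))=I_B(x)\qquad\text{whenever }I_B(x)\text{ is in the core of }B.\tag{11}$$
In case (a), $T_B$ is a diffeomorphism. In case (b), it may jump across $\partial B$.

Let $H_B$ be $I_B$ followed by the maps $T_{B'}$ for all kept $B'\subsetneq B$, larger balls first. By (11), $H_{B^+}(\cdot+v)$ and $H_B$ coincide on the preimage of the core of $B$. These restrictions therefore glue to a map $H$, defined up to integer translations.

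For $B$ of level $j$ we have $|H_B-I_B|\le2R_{j-1}$, where $R_0=0$. Using the balls whose inner halves contain a fixed point, we see that both the domain and the range of $H$ are all of $\mathbb R^n$.

The derivative of $T_B$ is orthogonal except at points that it sends into the collar of $B$, and smaller kept balls avoid this collar. So at any point, at most one map in the composition has a non-orthogonal derivative. Thus $|DH|\le C$ away from the jumps. This proves (a).

In case (b), each $H^{-1}(B)$ is a round ball with the radius of $B$, and all jumps lie on the boundaries of these balls. Call $v$ exceptional if $W_v$ meets such a boundary, and assign it to the centre of a largest such ball $B=B(s,R_j)$. At most $CR_j^{n-1}$ sites are assigned to $s$. The maps of levels above $j$ take $W_v$ to a set of diameter at most $C$ that meets $B$. The remaining maps keep it inside $B(s,R_j+C+2R_{j-1})\subset B(s,2R_j)$. ∎

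**Proposition 5.3.** *Let $X$ be a stationary indexed point process on $\mathbb R^n$ with density 1. It has a translation-equivariant $\mathbb Z^n$ factor for which $\sum_pL(p)\delta_p$ has density at most $C$ almost surely.*

*Suppose also that $X$ is isometry-invariant, and that $g\ge0$ is increasing and concave with $g(r)=o(r)$. Then $X$ has an isometry-equivariant $\mathbb Z^n$ factor for which $\sum_pg(L(p))\delta_p$ has density at most $C(g)$ almost surely.*

*Proof.* For $n=1$, join consecutive points. Let $n\ge2$, take $\varphi$ from Lemma 5.1, and let $u$ be its Legendre transform. Then $y\in K_p$ if and only if $p\in\partial u(y)$. Also $u(Ry)/R^2\to|y|^2/2$, so $\Delta u$ has density $n$.

The map $\pi=\nabla u$ is determined up to translations of its domain, and $\pi_*\mathrm{Vol}=X$. By Lemma 2.1, the barycentres of the tiles form a stationary indexed process of density 1. It is isometry-invariant in the second case.

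Apply Lemma 5.2 to this process, and then Lemma 2.3 with the tiles $K_p$. We get a bijection $f:\mathbb Z^n\to[X]$, which defines the graph. The tiles of $f(v)$ and of its neighbours all meet $H(W_v)$. Therefore
$$L(f(v))\le\operatorname{diam}\partial u(H(W_v)).$$
By the MTP and Lemma 2.1, we may compute densities with the weight of $f(v)$ placed at $H(v)$.

If $v$ is not exceptional, (10) gives $L(f(v))\le C\Delta u(B(H(v),C))$. These balls have bounded overlap, because they contain the disjoint sets $H(v+[0,1)^n)$ of volume 1. Such sites thus contribute density at most $C$. With Lemma 5.2(a), this proves the first assertion.

For the second we use Lemma 5.2(b). Since $g(L)\le g(1)(1+L)$, only exceptional sites remain to be considered. If $v$ is assigned to $s\in S_j$, then concavity and (10) give
$$g(L(f(v)))\le g(R_j)\big(1+CR_j^{-n}\Delta u(B(s,8R_j))\big).$$
The net $S_j$ has density at most $CR_j^{-n}$, and the balls $B(s,8R_j)$ have bounded overlap. So level $j$ contributes density at most $Cg(R_j)/R_j$. Choose the $R_j$ to make this summable. ∎

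*Proof of Theorem 1.1, parts 2 and 3.* Suppose first that $M$ has density 1. Any $g$ in part 3 has an increasing concave majorant that is $o(r)$. So the cases with $n=d$ follow from Proposition 5.3.

For $n<d$, take $F$ from Proposition 4.1. For $p\in[M]$, let $x_p$ be the lexicographically least point of the compact set $F^{-1}(p)$, and give it the index of $p$. By Lemma 2.1, these points form a stationary indexed process on $\mathbb R^n$ with density 1.

Apply the first assertion of Proposition 5.3 to this process, and carry the graph back to $[M]$. An isometry of $\mathbb R^d$ changes the indexed set $\{x_p\}$ only by a translation. The resulting graph is therefore an isometry-equivariant factor of $M$. Since
$$|p-q|^{d/n}\le C|x_p-x_q|,$$
Lemma 2.1 shows that $\sum_pL(p)^{d/n}\delta_p$ has density at most $C$.

In general, the density $\lambda$ of $M$ is positive and has mean 1. Apply the above to $\lambda^{1/d}[M]$ and scale back. This gives $\mathbf E^*L^{d/n}\le C\,\mathbf E\lambda^{1-1/n}\le C$ in part 2 and in the translation-equivariant case of part 3. For concave $g$ it gives $\mathbf E^*g(L)\le C(g)\,\mathbf E[\lambda(1+\lambda^{-1/d})]<\infty$. ∎

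## 6. The Poisson process

For $d\ge3$, Markó and Timár [MT] constructed an allocation of volume to Poisson points with tail $\exp(-cr^d)$. We need only Hall's condition with this tail, and we prove it directly in an isometry-equivariant form.

**Lemma 6.1.** *Let $M$ be the Poisson process on $\mathbb R^d$, $d\ge3$. There are factor radii $r(p)$ with $\mathbf P^*(r(0)>r)\le C\exp(-cr^d)$ such that the balls $K_p=B(p,5r(p))$ satisfy (1).*

*Proof.* With $\psi$ as in Section 4, put
$$\rho_t(z)=\sum_{q\in[M]}\psi_t(z-q),\qquad j_t(z)=\sum_{q\in[M]}\psi_t(z-q)\,\frac{z-q}{t}.$$
Then $\partial_t\rho_t+\operatorname{div}j_t=0$ and $|j_t|\le\rho_t$. Let $r(p)$ be the least $r\in\{1,2,4,\ldots\}$ such that
$$|\rho_t(z)-1|+|j_t(z)|\le\tfrac12(r/t)^{5/4}\qquad\text{whenever }t\ge r\text{ and }|z-p|\le t.\tag{12}$$

To estimate the tail, fix a large $r$, and put $T=2^ir$ and $\beta=2^{-5i/4}$. Consider $t\in[T,2T]$ and $|z|\le2T$. The extra Palm point contributes $O(T^{-d})$, which is negligible compared with $\beta$.

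Outside an event of probability $Ce^{-cT^d}$, the ball $B(0,4T)$ has at most $CT^d$ points. Then $\rho$ and $j$ are $(C/T)$-Lipschitz in $(t,z)$ on the region considered. So it suffices to control deviations of size $c\beta$ at $C\beta^{-d-1}$ values of $(t,z)$.

At each such value, $\rho_t(z)$ and $j_t(z)$ have means 1 and 0. They are Poisson sums of functions bounded by $CT^{-d}$, with supports of volume at most $CT^d$. Bernstein's inequality bounds each deviation probability by $C\exp(-c\beta^2T^d)$. Since $d>5/2$,
$$\mathbf P^*(r(0)>r)\le C\sum_{i\ge0}2^{Ci}\exp\big(-cr^d2^{i(d-5/2)}\big)\le C\exp(-cr^d).$$

For $\varepsilon>0$, the flow of $j_t/(\rho_t+\varepsilon)$ from time 1 to time $T$ carries the density $\rho_1+\varepsilon$ to $\rho_T+\varepsilon$. Its speed is at most 1, so a trajectory starting in $B(p,1)$ is in $B(p,t)$ at time $t$. By (12), its speed is at most $(r(p)/t)^{5/4}$ for $t\ge r(p)$. It therefore never leaves $K_p$. For finite $A$ we obtain
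$$|A|\le\int_{\bigcup_{p\in A}B(p,1)}\rho_1\le\int_{\bigcup_{p\in A}K_p}(\rho_T+\varepsilon).$$
By (12), $\rho_T\to1$ locally uniformly. Let $T\to\infty$ and then $\varepsilon\to0$. ∎

*Proof of Theorem 1.2.* Take $F$ from Proposition 4.1. If $n\ge2$, then $d\ge3$. The balls of Lemma 6.1 form a locally finite family, since $\mathbf E^*r(0)^d<\infty$. Lemma 2.3 with $H=F$ gives a $\mathbb Z^n$ factor in which neighbours satisfy
$$|p-q|\le5r(p)+5r(q)+C.$$
All degrees equal $2n$, so the MTP transfers the tail of $r(0)$ to $L$.

For $n=1$, rescale $M$ to have intensity $4^d$. The construction of $F$ did not use the value of the intensity. In round $r=1,2,\ldots$, add a maximal matching between unmatched integers $v$ and unmatched points $p$ with $|F(v)-p|\le r$. Choose it greedily, as in Lemma 2.2.

Since $F$ is Hölder and volume-preserving, at most $\mathrm{Vol}\,B(0,2r+C)$ integers are mapped into any ball of radius $2r$. If $v$ is unmatched after round $r$, then all points of $B(F(v),r)$ are matched to integers mapped within distance $2r$ of $F(v)$. If also $|F(v)|\le1$, this forces
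$$M(B(0,r-1))\le\mathrm{Vol}\,B(0,2r+C),$$
an event of probability at most $C\exp(-cr^d)$. Only $C$ integers are mapped into the unit ball. So every integer is matched, and pairs at distance more than $r$ have intensity at most $C\exp(-cr^d)$.

Give each matched point its integer as its *time*, and give each unmatched point $p$ the time $\min F^{-1}(p)$. Order the points by time, breaking ties by index, and join consecutive ones. The times are locally finite, and consecutive times differ by at most 1. This gives a $\mathbb Z$ factor. Each edge has length at most $C$ plus the matching distances of its endpoints, which proves the bound. ∎

## 7. Lower bounds

We use the isoperimetric inequality for $\mathbb Z^n$: at least $N^{1-1/n}$ edges leave any set of $N\ge1$ vertices.

*Proof of Theorem 1.3, part 1.* Let $N=M([0,r)^d)$. An edge at $p$ can leave this cube only if $p$ is within distance $L(p)$ of its boundary. Hence
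$$\mathbf EN^{1-1/n}\le Cr^{d-1}\,\mathbf E^*\min(L,r).$$
By the ergodic theorem and Fatou's lemma, the left side is at least $c(M)r^{d(1-1/n)}$ for large $r$. Thus
$$\int_0^r\mathbf P^*(L>t)\,dt\ge c(M)\,r^{1-d/n}.$$
Since $d/n<1$, this excludes $\mathbf P^*(L>t)=o(t^{-d/n})$. ∎

*Proof of part 2.* Take increasing positive integers $R_j$, and independent Poisson processes of *centres of level $j$* with intensities $2^{-j}R_j^{-d}$, $j\ge1$. Keep a centre of level $j$ if, for every $i\ge j$, no other centre of level $i$ is within distance $3R_i$. Each centre is kept with probability at least $c$.

Put $R_j^d$ independent uniform points in the unit ball around each kept centre of level $j$. The resulting process is isometry-invariant and ergodic. Its interpoint distances are distinct, so it allows an index function. Its intensity lies in $[c,1]$ whatever the $R_j$, and we rescale it to 1.

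In any $\mathbb Z^n$ factor, at least $R_j^{d(1-1/n)}$ edges leave each cluster of level $j$, and they have length at least $cR_j$. Therefore
$$\mathbf E^*g(L)\ge c\,2^{-j}R_j^{-d/n}g(cR_j)\qquad\text{for all }j.$$
Choose the $R_j$ so that the right side is unbounded. ∎

*Proof of part 3.* Suppose that $\mathbf E^*L<\infty$. Under $\mathbf P^*$, choose uniformly one of the finitely many graph isomorphisms $f:\mathbb Z^d\to[M]$ with $f(0)=0$. By the MTP, $f$ has stationary increments.

By the ergodic theorem, $f(me_i)/m$ converges almost surely and in $L^1$ to a vector $a_i$ as $m\to\pm\infty$. For fixed $v$, the $L^1$ norm of $f(v+me_i)-f(me_i)$ does not depend on $m$. So the limits do not change when the root is moved.

The finite set $\{\pm a_1,\ldots,\pm a_d\}$ thus depends neither on the root nor on the choice of $f$. It is a translation-invariant function of $M$, and by ergodicity it is deterministic. It also rotates with $M$, so it is invariant under all rotations. As $d\ge2$, all the $a_i$ vanish.

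It follows that $\mathbf E^*|f(v)|=o(|v|)$. For any $\varepsilon>0$, with probability tending to 1, at least half of the $m^d$ distinct points $f(v)$, $v\in\{1,\ldots,m\}^d$, lie in $B(0,\varepsilon m)$. But $M(B(0,\varepsilon m))/m^d\to\mathrm{Vol}\,B(0,\varepsilon)$ almost surely. For small $\varepsilon$ this is a contradiction. ∎

This last obstruction comes entirely from rotations. For $d\ge3$, Lemmas 2.3, 5.2(a) and 6.1 give a translation-equivariant $\mathbb Z^d$ factor of the Poisson process with tail $C\exp(-cr^d)$. For translation-equivariant $\mathbb Z^2$ factors of the planar Poisson process we have proved only that the mean can be finite.
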